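# Exterior non-collapsing from barycentres and variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrews and Langford proved that convex hypersurfaces moving by an inverse-concave speed in a space form are exterior non-collapsing. We give a short proof with the same constants in all three geometries. It compares the variance of a measure on the hypersurface with the arrival time of the flow at its barycentre. The proof never differentiates the flow equation or the curvature, and it has no diagonal case.

## 1. Introduction

Let $N$ be Euclidean space $\mathbb R^{n+1}$ ($\sigma=0$), the unit sphere in $\mathbb R^{n+2}$ ($\sigma=1$), or the upper unit hyperboloid in $\mathbb R^{n+1,1}$ ($\sigma=-1$). Write $E$ for the ambient vector space and $|v|^2=\langle v,v\rangle$. In all three cases, $|x-y|^2>0$ for distinct $x,y\in N$.

Let $f:(0,\infty)^n\to(0,\infty)$ be symmetric, homogeneous of degree one and non-decreasing in each argument. Assume that $f$ is *inverse-concave*, meaning that
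$$f_*(r_1,\dots,r_n)=f(r_1^{-1},\dots,r_n^{-1})^{-1}$$
is concave. For a self-adjoint map $B$, write $B[v]=\langle Bv,v\rangle$. If $B>0$, let $F(B)$ be the value of $f$ on its eigenvalues.

Let $M^n$ be closed and connected. Let $X:M\times[0,T)\to N$ be a $C^2$ family of embeddings, with unit normal $\nu$ and Weingarten map $A=D\nu>0$, satisfying
$$\partial_tX=-F(A)\,\nu .$$
The *exterior ball curvature* at a point $x$ of $M_t=X(M,t)$ is
$$\underline k(x)=\inf_{y\in M_t\setminus\{x\}}\frac{2\langle x-y,\nu_x\rangle}{|x-y|^2}.$$
Put $c_0=\inf_{M_0}\underline k/F$ and $\operatorname{tr}\dot F=\sum_j\partial_jf$.

**Theorem 1** (Andrews–Langford [5, Theorem 1.2]). *If $\sigma=0$, then $\underline k/F\ge c_0$ on every $M_t$. If $\sigma=\pm1$, $f$ is $C^2$, and $\sigma\operatorname{tr}\dot F\le\sigma\eta$ along the solution for a constant $\eta>0$, then*
$$\frac{\underline k}{F}\ \ge\ c(t):=\frac1\eta+\Big(c_0-\frac1\eta\Big)e^{-2\sigma\eta t}\qquad\text{on }M_t .$$

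In [5], $f$ and $X$ are smooth, and positivity of $f$ follows from the normalisation $f(1,\dots,1)=1$. Compactness and connectedness of $M$ are implicit there. Connectedness is necessary: two disjoint small spheres in $S^{n+1}$ have $\inf\underline k<0$, while $c(t)\to0$ as $\eta\to\infty$ for each $t>0$.

### Previous proofs

Non-collapsing for mean curvature flow was proved by Sheng and Wang [13], and then by Andrews [3] using a two-point maximum principle. That method was extended to concave or convex speeds in [6], to space forms in [4], and to inverse-concave speeds in [5].

The proof in [5] compactifies $M\times M$ minus its diagonal and shows that $\underline k$ is a viscosity supersolution of a linear parabolic equation. It has two cases.

- Off the diagonal, it uses the Hessian of the two-point function, the Codazzi equation and a matrix inequality.
- On the diagonal, it uses the evolution equation for $A$, a lemma on third derivatives, and a second matrix inequality involving $\ddot F$ and $\nabla A$.

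Sheng and Zhu gave another proof of the off-diagonal matrix inequality in [14], and a very short one in [15, §2.2]. The diagonal case remains in [14], and is excluded by hypothesis in the non-convex setting of [15]. The simplest earlier proof of Theorem 1 that I know is therefore that of [5] with this improvement.

### What is new

We replace both cases by one second-derivative test. We use no compactification, viscosity solutions, Codazzi or Simons identity, formula for $\ddot F$, or evolution equation for $\nu$, $A$ or $F$. The only geometric theorem quoted is Hadamard's convexity theorem in space forms. The viscosity inequality of [5] is bypassed, and we do not reprove it.

In Euclidean space the method also gives the following finite form of the estimate, which to my knowledge is new. Let $K_t$ be the convex body bounded by $M_t$.

**Theorem 2.** *Let $\sigma=0$, with $f$ not necessarily differentiable. If a finitely supported probability measure on $M_t$ has barycentre $b$ and variance $V$, then $b\in K_s$ for every $s\in[0,T)$ with $s\le t+c_0V/2$.*

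The method descends from Korevaar's concavity maximum principle [11] and from the envelope arguments of Alvarez–Lasry–Lions [2] and Colesanti–Salani [9]. Bourni and Langford [7] used concavity of the arrival time to prove Harnack inequalities for inverse-concave flows. Rosay–Rudin [12] and Weinkove [16] obtained quantitative convexity by comparing points on one level set. The new ingredients here are the variance, whose first variation produces an enclosing ball, and the contraction (8) between tangent spaces.

## 2. Preliminaries

On a first reading one may take $\sigma=0$, so that $\theta=1$ and $p=b$ below.

**Convexity.** A closed connected embedded hypersurface of $N$ with $A>0$ bounds a compact, strictly geodesically convex body with outer normal $\nu$. If $\sigma=1$, this body lies in an open hemisphere. This is Hadamard's theorem; see [8, 1] for $\sigma=\pm1$. For $n=1$ it is the classical statement about simple closed curves. In particular, $\underline k\ge0$.

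**Barycentres.** A *measure* will mean $\mu=\sum\lambda_i\delta_{x_i}$, a finite sum with $\lambda_i>0$ and $\sum\lambda_i=1$. For a measure on $M_t$, put
$$b=\sum_i\lambda_ix_i\in E,\qquad V=\tfrac12\sum_{i,j}\lambda_i\lambda_j|x_i-x_j|^2 .$$
Then $V>0$ unless $\mu$ is a point mass, and
$$V=\sum_i\lambda_i|x_i-z|^2-|b-z|^2\qquad\text{for every }z\in E. \tag{1}$$
If $\sigma\neq0$, taking $z=0$ gives $|b|^2=\sigma-V$. In all three cases set
$$\theta=\sqrt{1-\sigma V}>0,\qquad p=b/\theta\in N .$$
By strict convexity, $p\in K_t$, and $p$ is interior to $K_t$ when $V>0$.

**Arrival time.** Fix $\tau\in(0,T)$. Since $F>0$, the bodies $K_t$ shrink strictly, and $X$ is a $C^2$ diffeomorphism from $M\times[0,\tau]$ onto $K_0\setminus\operatorname{int}K_\tau$. For $x$ in this set, we write $\nu_x,A_x,F_x,\mathcal T_x$ for the normal, Weingarten map, speed and tangent space of the hypersurface through $x$.

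Define a continuous function $u$ on $K_0$ by $u=t$ on $M_t$ for $t\le\tau$, and $u=\tau$ on $K_\tau$. If $\sigma\ne0$, extend $u$ to be constant along rays from the origin of $E$. Where $0<u(p)<\tau$, its gradient and Hessian in $E$ satisfy
$$Du(\theta p)=-\frac{\nu_p}{\theta F_p},\qquad D^2u(\theta p)[\zeta]=-\frac{A_p[\zeta]}{\theta^2F_p}\quad(\zeta\in\mathcal T_p). \tag{2}$$
For $\theta=1$, this follows by differentiating $u(X(\cdot,t))=t$ once in time and twice along a curve. Homogeneity gives the general case.

Inverse-concavity enters only through the following standard lemma (compare [2, 10]).

**Lemma 3.** *Let $S$ and $B_i$ be positive definite on an $n$-dimensional Euclidean space, and let $\lambda_i>0$ sum to one. If $S[\sum\lambda_i\zeta_i]\le\sum\lambda_iB_i[\zeta_i]$ for all vectors $\zeta_i$, then $F(S)\le\sum\lambda_iF(B_i)$.*

*Proof.* Let $H=(\sum\lambda_iB_i^{-1})^{-1}$. Taking $\zeta_i=B_i^{-1}H\zeta$ gives $S\le H$, so $F(S)\le F(H)$.

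Work in an orthonormal eigenbasis of $H$. The diagonal of a symmetric matrix is a convex combination of permutations of its eigenvalues (Schur, Birkhoff). Since $f_*$ is symmetric and concave,
$$\frac1{F(H)}=f_*\Big(\sum\lambda_i\operatorname{diag}(B_i^{-1})\Big)\ge\sum\frac{\lambda_i}{F(B_i)}\ge\frac1{\sum\lambda_iF(B_i)}.\qquad\square$$

## 3. The maximum principle

Fix $t_1\in(0,\tau]$. Let $\Psi(V,t)$ be a $C^1$ function on $[0,\infty)\times[0,t_1]$ with
$$\Psi(0,t)\le t,\qquad \Psi\le\tau,\qquad \Psi_V\ge0. \tag{3}$$
For $t\in[0,t_1]$ and a measure $\mu$ on $M_t$, define
$$G(\mu,t)=\Psi(V,t)-u(b).$$
This depends on $\mu$ only through $\sum\lambda_i(x_i,|x_i|^2)\in E\times\mathbb R$. By Carathéodory's theorem, measures with at most $n+4$ atoms realise all its values. Hence $G$ attains its maximum, by compactness.

**Proposition 4.** *Suppose the maximum of $G$ is positive and is attained at $(\mu,t)$. Then $V>0$, $t<u(p)<\tau$, and $q:=2\Psi_V(V,t)>0$. Moreover, the number*
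$$Q=q\theta^2\sum_i\lambda_i\frac{F_{x_i}}{\underline k(x_i)}$$
*satisfies:*

(a) *$Q\le\Psi_t(V,t)$ if $t>0$, and $c_0Q\le q\theta^2$ if $t=0$;*

(b) *$Q\ge F(S)$, provided that $S:=\dfrac{A_p}{\theta^2F_p}-\sigma qVI$ is positive definite.*

*Proof.* Point masses give $G\le0$, so $V>0$ and $p$ is interior to $K_t$. Thus $t<u(p)=u(b)<\Psi\le\tau$, and (2) applies at $b$. We abbreviate the subscript $x_i$ to $i$.

**Step 1: the atoms lie on an enclosing sphere.** For $y\in M_t$, differentiate $G$ along $(1-s)\mu+s\delta_y$ at $s=0^+$. This gives
$$\tfrac q2\big(|y-b|^2-V\big)-\langle Du(b),y-b\rangle\le0 .$$
The left side has $\mu$-mean zero, so equality holds at every $x_i$.

If $q=0$, then $\langle\nu_p,y-b\rangle\le0$ on $M_t$. This fails at the point where the geodesic from $p$ in direction $\nu_p$ leaves $K_t$. So $q>0$. Put $z=b+Du(b)/q$ and complete the square:
$$|y-z|^2\le|b-z|^2+V\quad\text{on }M_t,\qquad\text{with equality at every }x_i. \tag{4}$$

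In particular $x_i-z\perp\mathcal T_i$. If $\sigma\ne0$, equality in (4) also shows that $\langle x_i,z\rangle$ is independent of $i$. It therefore equals $\langle b,z\rangle=|b|^2=\sigma-V$. So in all three cases
$$x_i-z=r_i\nu_i+\sigma Vx_i \tag{5}$$
for some real $r_i$. When $\sigma\ne0$ we have $2\langle y-x_i,x_i\rangle=-|y-x_i|^2$. Hence (4) becomes
$$0\ \ge\ |y-z|^2-|x_i-z|^2=\theta^2|y-x_i|^2-2r_i\langle x_i-y,\nu_i\rangle\qquad(y\in M_t).$$
Equality holds at another atom, so $r_i>0$ and $\underline k(x_i)=\theta^2/r_i$. Thus
$$Q=q\sum_i\lambda_ir_iF_i .$$
Along a curve $x_i(s)$ in $M_t$ starting at $x_i$ with velocity $v$, the same inequality gives
$$|x_i(s)-z|^2=|x_i-z|^2-s^2P_i[v]+o(s^2),\qquad P_i:=r_iA_i-\theta^2I\ \ge0. \tag{6}$$

**Step 2: proof of (a).** Keep $q$ and $z$ fixed, and let $h(y)=u(y)+\frac q2|y-z|^2$. Then $Dh(b)=0$. By (1), any nearby measure $\tilde\mu$ satisfies
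$$\tfrac q2\tilde V-u(\tilde b)=\tfrac q2\sum_i\tilde\lambda_i|\tilde x_i-z|^2-h(\tilde b). \tag{7}$$
If $t>0$, move the atoms with the flow and keep the weights fixed. Maximality, (7) and (5) give
$$0\le\frac{dG}{dt}=\Psi_t+q\sum_i\lambda_i\langle x_i-z,-F_i\nu_i\rangle=\Psi_t-Q .$$
If $t=0$, the claim follows from the definition of $c_0$.

**Step 3: a contraction from $\mathcal T_p$ to $\mathcal T_i$.** Let $d_i=x_i-b$. By (4) and (1),
$$2\langle d_i,x_i-z\rangle=|d_i|^2+V=\sum_j\lambda_j|x_j-x_i|^2>0 .$$
For $\zeta\in\mathcal T_p$, define
$$J_i\zeta=\zeta-m_i(\zeta)\,d_i,\qquad m_i(\zeta)=\frac{2\langle\zeta,d_i\rangle}{|d_i|^2+V}. \tag{8}$$
Since $b-z$ is parallel to $\nu_p$, we have $\langle\zeta,x_i-z\rangle=\langle\zeta,d_i\rangle$. Hence $J_i\zeta\perp x_i-z$. If $\sigma\ne0$, both $\zeta$ and $d_i$ are orthogonal to $z$, so also $J_i\zeta\perp x_i$. By (5), $J_i\zeta\in\mathcal T_i$. Expanding the square gives
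$$|J_i\zeta|^2=|\zeta|^2-V\,m_i(\zeta)^2\le|\zeta|^2 .$$

**Step 4: proof of (b).** Take arbitrary $\zeta_i\in\mathcal T_p$, and put
$$\zeta=\sum\lambda_i\zeta_i,\qquad m_i=m_i(\zeta_i),\qquad \bar m=\sum\lambda_im_i .$$
Move $x_i$ along a curve in $M_t$ with initial velocity $J_i\zeta_i$, and give it the weight $\lambda_i(s)=\lambda_i\big(1+s(m_i-\bar m)\big)$. The weights sum to one, and
$$b'(0)=\sum_i\lambda_i(J_i\zeta_i+m_id_i)=\zeta .$$
By (4) and (6),
$$\sum_i\lambda_i(s)|x_i(s)-z|^2=\text{const}-s^2\sum_i\lambda_iP_i[J_i\zeta_i]+o(s^2).$$
As $\zeta\perp b-z$, (1) now gives $V'(0)=0$. So the change in $G$ equals the change in (7), up to $o(s^2)$. Maximality and $Dh(b)=0$ imply
$$0\le q\sum_i\lambda_iP_i[J_i\zeta_i]+D^2h(b)[\zeta].$$
By (2), $D^2h(b)[\zeta]=q\theta^2|\zeta|^2-S[\zeta]$. Since $|\zeta|^2\le\sum\lambda_i|\zeta_i|^2$, we obtain
$$S[\zeta]\le\sum_i\lambda_iB_i[\zeta_i],\qquad B_i:=q\,(\theta^2I+J_i^*P_iJ_i)>0 .$$

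The map $J_i^*P_iJ_i$ has the same eigenvalues as $P_i^{1/2}J_iJ_i^*P_i^{1/2}$. The latter is at most $P_i$, because $J_i$ is a contraction. Therefore
$$F(B_i)\le qF(\theta^2I+P_i)=qr_iF_i .$$
Lemma 3 gives $F(S)\le q\sum\lambda_ir_iF_i=Q$. $\square$

## 4. Proofs of the theorems

It remains to choose $\Psi$ so that (a) and (b) are incompatible.

### Euclidean space

For $\varepsilon>0$, let $\chi(s)=-\varepsilon\log(e^{-s/\varepsilon}+e^{-\tau/\varepsilon})$. Then $\chi(s)<\min(s,\tau)$ and $0<\chi'<1$. Take $t_1=\tau$ and
$$\Psi(V,t)=\chi(t+c_0V/2),$$
which satisfies (3).

At a positive maximum of $G$ we would have $q=c_0\chi'>0$. Both alternatives in (a) then give $Q\le\chi'<1$, whereas (b) gives $Q\ge F(A_p/F_p)=1$. Hence $G\le0$. Letting $\varepsilon\to0$, we find
$$u(b)\ge\min(t+c_0V/2,\ \tau). \tag{9}$$
Since $\tau<T$ is arbitrary, this proves Theorem 2.

### The sphere and hyperbolic space

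Note that $c'=2\sigma(1-\eta c)$. Fix $t_1<\tau$ and let $\bar c=\max_{[0,t_1]}|c|$. For a large constant $L$, take
$$\Psi(V,t)=t+\frac12\int_0^V\big(c(t)-\beta(t)v\big)_+\,dv,\qquad\beta(t)=Le^{4(\eta+1)t}.$$
This function is $C^1$ and is at most $t_1+\bar c^2/(4L)$. So (3) holds for large $L$.

Suppose $G$ has a positive maximum. There $q=c-\beta V>0$, so $0<V<\bar c/L$ and $0<q\le\bar c$. For times up to $\tau$, the eigenvalues of $A/F$ lie in a compact subset of $(0,\infty)^n$. Thus, for large $L$, we have $V\le 1$ and $S>0$. By (b) and Taylor's formula,
$$Q\ \ge\ \theta^{-2}-\sigma qV\operatorname{tr}\dot F_p-CV^2\ \ge\ 1+\sigma(1-\eta q)V-CV^2, \tag{10}$$
with $C$ independent of $L$.

If $t>0$, then (a) and $c=q+\beta V$ give
$$Q\le1+\sigma(1-\eta c)V-(\eta+1)\beta V^2\le1+\sigma(1-\eta q)V-LV^2 .$$
Together with (10), this forces $L\le C$.

If $t=0$, then $c_0=q+LV>0$, and (a) gives
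$$Q\le(1-\sigma V)(1-LV/c_0)\le1+V-LV/c_0 .$$
Together with (10), this forces $L\le c_0(2+\eta\bar c+C)$.

For large $L$ both are impossible. Hence
$$u(b)\ge\Psi(V,t)\qquad\text{for every measure on }M_t,\quad 0\le t\le t_1. \tag{11}$$

### Conclusion

Given $t\in(0,T)$, choose $t<t_1<\tau<T$. For distinct $x,y\in M_t$, apply (9) or (11) to $(1-s)\delta_x+s\delta_y$. This measure has
$$b=x+s(y-x),\qquad V=s(1-s)|x-y|^2 .$$
Equality holds at $s=0$. Differentiating there and using (2), we get
$$\frac{\langle x-y,\nu_x\rangle}{F_x}\ \ge\ \frac{c(t)}2\,|x-y|^2,$$
where $c(t)=c_0$ if $\sigma=0$. This is Theorem 1. $\square$
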